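\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Closed geodesics as Legendrian knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A primitive closed geodesic of a non-compact hyperbolic surface lifts to a knot in the unit cotangent bundle. We classify the Legendrian representatives of this knot with maximal Thurston--Bennequin invariant. There are exactly two, whatever the self-intersections of the geodesic, and exactly $2n$ in an $n$-fold fibrewise cover. The knots concerned are hyperbolic when the geodesic fills. We also treat closed surfaces, for geodesics which miss a pair of pants.
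\end{abstract}

\section{Introduction}

Legendrian knots in the unit cotangent bundle of a surface are wave fronts, considered up to deformations which avoid self-tangencies with matching coorientations. The most natural fronts are the closed geodesics. Their lifts have the knot types of the periodic orbits of the geodesic flow, and they can be very complicated. If the geodesic fills the surface, then the knot complement is hyperbolic \cite{FH}, and the volumes which occur are unbounded \cite{RM}. We ask whether the geodesic is the only optimal front in its knot type.

Ghiggini \cite{Gh} answered this question for the flat torus. The lifts of its closed geodesics are the horizontal linear curves in $(T^3,\xi_n)$. Each of these knot types has $2n$ Legendrian representatives with maximal Thurston--Bennequin invariant, and classical invariants do not distinguish them. His method needs the geodesic to be simple, so that the knot lies on an embedded vertical torus and has Seifert fibred complement.

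Much less is known for hyperbolic knots. In $S^3$ there are classifications for the figure-eight knot \cite{EH} and for twist knots \cite{ENV}, bounds for double twist knots \cite{FV}, and an algorithm which compares two given Legendrian knots \cite{DP}. The work closest to ours is the study by Etnyre and V\'ertesi \cite{EV} of Legendrian braids in a ball and in a solid torus.

In this article we extend Ghiggini's classification of the maximal representatives to \emph{every} primitive closed geodesic of \emph{every} non-compact hyperbolic surface of finite type. There is no restriction on the number or pattern of the double points. In terms of fronts, the result says the following. Suppose that a front, with any number of cusps, has the smooth knot type and the Thurston--Bennequin invariant of a geodesic. Then it can be deformed into that geodesic, with one of its two coorientations, without a forbidden tangency.

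Two natural questions remain open. We do not classify the representatives with non-maximal invariant. On closed surfaces we only treat geodesics whose complement has a component of negative Euler characteristic.

The proof begins by cutting the surface into a polygon, and the knot into a tangle over the polygon. The difficulty is that the smooth type of this tangle is known only up to an arbitrary braid on each side. To control these braids we follow the strands into the universal cover until they separate. Maximality of the Thurston--Bennequin invariant forces the part outside the polygon to be a front without cusps. Its crossings can then be peeled off one at a time, and this determines the tangle over the polygon. Reading a Legendrian braid as a sequence of bypasses is an idea of \cite{EV}, which we adapt to annuli with several dividing arcs.

\section{Statement of results}

Let $\Sigma$ be an oriented, complete, non-compact hyperbolic surface with finitely generated fundamental group. Fix an orthonormal coframe $(\omega_1,\omega_2)$ on $\Sigma$ and an integer $n\ge1$.

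\begin{dfn}
We put $V=\Sigma\times\R/2\pi n\Z$ and
\[
\xi_n=\ker(\cos\theta\,\omega_1+\sin\theta\,\omega_2),
\]
and we denote the projection by $\pr:V\to\Sigma$. If $F$ is a subset of $\Sigma$ or of one of its covers, then $V_F=F\times\R/2\pi n\Z$ is the part of the bundle over $F$.
\end{dfn}

The fibres of $\pr$ are Legendrian. For $n=1$ the manifold $V$ is the unit cotangent bundle of $\Sigma$. For the flat torus with its constant coframe, the same formula defines $(T^3,\xi_n)$.

\begin{dfn}
A \emph{lift} of an immersed curve $C$ in $\Sigma$ is a Legendrian curve of the form $u\mapsto(C(u),\theta(u))$.
\end{dfn}

Let $\gamma$ be a primitive oriented closed geodesic. It has closed lifts exactly when $n$ divides its winding number with respect to the coframe. We assume this condition, which is empty for $n=1$. There are then $2n$ lifts
\[
\Lambda_j=\Lambda_0+j\pi,\qquad j\in\Z/2n\Z,
\]
where the sum is taken in the coordinate $\theta$. They are embedded, because $\gamma$ has no self-tangency. Rotating the fibres shows that they belong to a single smooth knot type $\mathcal K(\gamma)$. The Thurston--Bennequin invariant in this knot type is defined in Section~\ref{s:tb}, and it vanishes on every $\Lambda_j$.

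\begin{theorem}\label{main}
Every Legendrian knot $L\subset(V,\xi_n)$ in $\mathcal K(\gamma)$ has $\tb(L)\le0$. If $\tb(L)=0$, then $L$ is Legendrian isotopic to exactly one of $\Lambda_0,\dots,\Lambda_{2n-1}$.
\end{theorem}

\begin{cor}\label{transverse}
The positive transverse push-offs of the Legendrian knots in $\mathcal K(\gamma)$ with $\tb=0$ form exactly $n$ transverse isotopy classes. In particular $\mathcal K(\gamma)$ is not transversally simple if $n>1$.
\end{cor}

\begin{theorem}\label{closed}
Let $\gamma$ be a primitive oriented closed geodesic of a closed oriented hyperbolic surface $S$. Suppose that some component of $S\setminus\gamma$ has negative Euler characteristic. Then the conclusion of Theorem~\ref{main}, with $n=1$, holds in the unit cotangent bundle of $S$.
\end{theorem}

\section{The Thurston--Bennequin invariant}\label{s:tb}

If $D$ is a disc, a choice of coordinates on $D$ identifies $V_D$ with a subset of $(T^3,\xi_n)$, preserving the fibres. We round corners of discs without comment.

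Let $\widehat\Sigma$ be the annular cover of $\Sigma$ corresponding to $\gamma$. Then $V_{\widehat\Sigma}$ is identified, preserving the fibres, with
\begin{equation}\label{model}
\bigl(\R/\Z\times\R\times\R/2\pi n\Z,\ \ker(\sin\theta\,dx+\cos\theta\,dy)\bigr).
\end{equation}
The closed curve over $\Lambda_j$ becomes $\{y=0,\ \theta=j\pi\}$. Every compact subset of \eqref{model} embeds in $(T^3,\xi_n)$, by making $y$ periodic and rescaling.

A \emph{tangle} over a disc $D$ is a finite union of disjoint proper arcs in $V_D$, called strands. We require them to be transverse to the boundary, with endpoints over distinct points of $\partial D$. Isotopies of tangles are fixed near the boundary.

\begin{dfn}
Let $K$ be a strand over a disc, or a knot in \eqref{model} homotopic to $\{y=\theta=0\}$. We call $K$ \emph{unknotted} if it is isotopic to a curve on which $\pr$ is an embedding. Such a curve is framed by $\partial_\theta$, and the isotopy carries this framing to $K$. If $K$ is Legendrian, then $\tb(K)$ is the twisting of $\xi_n$ along $K$ with respect to this framing.
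\end{dfn}

The framing does not depend on the isotopy. To see this, draw the base $F$ in the plane and lift $K$ to $F\times\R\subset\R^3$. If $K$ is an arc, close it up outside $F\times\R$ by an arc with embedded projection. The framing is then the one with zero linking number.

For strands, $\tb$ takes values in $\frac12\Z$. It vanishes on lifts of embedded curves, and a stabilisation lowers it by one. It is also additive. Suppose that $K$ is cut into unknotted strands by annuli $V_a$ over disjoint proper arcs $a$, each of which it crosses once. Then $K$ is unknotted, and $\tb(K)$ is the sum of the invariants of the pieces.

A knot $L$ in $\mathcal K(\gamma)$ has exactly one closed preimage $\widehat L$ in $V_{\widehat\Sigma}$, because $\gamma$ is primitive. Lifting an isotopy from $\Lambda_0$ to $L$ shows that $\widehat L$ is unknotted. We put $\tb(L)=\tb(\widehat L)$. The same definition applies to closed surfaces, and it is the analogue of the one used in \cite{Ka,Gh}.

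The rotation number can be defined with the section $\partial_\theta$ of $\xi_n$. It vanishes on every $\Lambda_j$, so classical invariants do not distinguish these knots.

\section{Legendrian braids between vertical annuli}

We use the standard theory of convex surfaces and bypasses \cite{Gi1,Ho1}, and the following results.

\begin{itemize}
\item[(F1)] A Legendrian knot in $(T^3,\xi_n)$ which is smoothly isotopic to a fibre has twisting at most $-n$ with respect to the fibration \cite[Theorem 7.6]{Ka}. The same holds in $V$, as one sees in the universal cover of the base.
\item[(F2)] Two convex surfaces which are isotopic relative to their Legendrian boundary are joined by a finite sequence of bypass attachments. The layer given by a trivial bypass is an invariant neighbourhood \cite[Lemmas 3.10 and 2.10]{Ho2}.
\item[(F3)] Over a disc $D$, the solid torus $V_D$ has two longitudinal dividing curves. Every contactomorphism of such a solid torus which fixes the boundary is contact isotopic to the identity relative to the boundary \cite[Section 2.2]{EV}, \cite[Theorem 2.36]{Vo}.
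\end{itemize}

\subsection*{Bypasses on vertical annuli}

If $a$ is an embedded arc, the \emph{vertical annulus} $V_a$ is convex. Its characteristic foliation runs along the fibres and is singular along the $2n$ lifts of $a$. We call the $2n$ components of the non-singular part \emph{sheets}. Each sheet contains one dividing arc. A Legendrian curve transverse to $V_a$ can meet it only in the sheets.

\begin{lemma}\label{annuli}
Let $A$ be a convex annulus which is isotopic to a vertical annulus relative to its boundary. Then its dividing set $\Gamma$ consists of $2n$ arcs joining the two boundary components. In the universal cover of $A$, the attaching arc of a bypass cannot meet three different lifts of these arcs.
\end{lemma}

\begin{proof}
Both boundary fibres have twisting $-n$. A boundary parallel dividing arc would give a Legendrian curve isotopic to a fibre with larger twisting, which contradicts (F1). Contractible closed dividing curves are excluded by tightness. This proves the first assertion.

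Suppose that an attaching arc meets three different lifts. Pass to the double cover in the direction of the fibre, where the contact structure is $\xi_{2n}$. There the attaching arc meets three different dividing arcs. Attaching one of the two lifted bypasses creates a boundary parallel arc, which contradicts the first assertion for $\xi_{2n}$.
\end{proof}

We now list the bypasses that remain. Let the attaching arc $\delta$ meet $\Gamma$ at $p_1,p_2,p_3$, in this order. For one of the two orientations of $A$, which we use throughout, attaching the bypass has the following effect. Cut $\Gamma$ at the three points, and reconnect the six ends by arcs parallel to $\delta$:
\begin{itemize}
\item join the ends at $p_1$ and $p_2$ which lie to the right of $\delta$;
\item join the ends at $p_2$ and $p_3$ which lie to the left of $\delta$;
\item join the two remaining ends.
\end{itemize}
This rule does not depend on the orientation of $\delta$.

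Draw the universal cover of $A$ so that $\Gamma$ consists of horizontal segments, which we call lines. By Lemma~\ref{annuli}, one half of $\delta$ has both ends on the same line. Reversing $\delta$ and rotating the picture by a half turn if necessary, we may assume that this is the half from $p_1$ to $p_2$, and that it lies above the line. In the same way we may assume that $p_1$ is not between $p_2$ and $p_3$ on that line.

Six configurations remain. Three of them create a closed dividing curve and cannot occur. The other three are their mirror images, listed below. In the list, an interval is \emph{turned through} $\varphi$ if the tangent line of the new dividing arc rotates by $\varphi$ between the boundary of $A$ and that interval.

\begin{itemize}
\item[(a)] $p_2<p_1$, and $p_3$ is on the next line below. The interval $[p_2,p_1]$ is moved to the lower line and is turned through $-\pi$.
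\item[(b)] $p_3<p_2<p_1$. The intervals $[p_3,p_2]$ and $[p_2,p_1]$ change places along their line, and neither is turned.
\item[(c)] $p_1<p_3<p_2$. The intervals $[p_1,p_3]$ and $[p_3,p_2]$ change places. The second is turned through $-2\pi$, and the first is not turned.
\end{itemize}

These angles come from following the new arc from the left. On reaching the moved interval in (a), it has rotated by $\frac\pi2-\pi-\frac\pi2$. In (b) the rotations before the two intervals are $-\frac\pi2+\pi-\frac\pi2$ and a further $\frac\pi2+\pi-\pi-\frac\pi2$. In (c) they are $\frac\pi2-\pi-\pi-\frac\pi2$ and a further $\frac\pi2+\pi+\frac\pi2$. No other part of $\Gamma$ is turned. The total rotation along each arc is zero, so it does not matter from which boundary component we measure.

In all three cases the bypass is trivial for $A$. It need not be trivial when $A$ has marked points.

\subsection*{Straightening annuli}

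In the next lemma $F$ is a compact subsurface, and all isotopies are fixed on $\partial V_F$.

\begin{lemma}\label{straighten}
Let $K=h(K_0)$ be a Legendrian knot or tangle in $V_F$, where $h$ is isotopic to the identity. Let $a\subset F$ be a union of disjoint proper arcs such that $V_a$ is transverse to $K_0$. After a Legendrian isotopy of $K$, we can choose $h$ so that it also preserves $V_a$.

In that case, let $D$ be a disc obtained by cutting $F$ along $a$. Then $K\cap V_D$ is isotopic to the tangle obtained from $K_0\cap V_D$ by inserting braids in collars of the annuli of $V_a$ on its boundary.
\end{lemma}

\begin{proof}
Suppose first that $a$ is connected. Perturb $A=h(V_a)$ so that it is convex, and so that the points of $K\cap A$ lie on distinct leaves which cross the dividing set. Sliding the dividing set along the leaves, we may assume that it contains $K\cap A$.

Whether a contact vector field is transverse to $A$ depends only on the restriction of its Hamiltonian to $A$. We can therefore choose a transverse contact vector field whose Hamiltonian vanishes on $K$. This field is tangent to $K$. Hence the isotopies of $A$ provided by Giroux's flexibility theorem keep $A$ transverse to $K$, and they extend to ambient isotopies preserving $K$.

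By (F2), $A$ is joined to $V_a$ by bypass attachments, and all of these are trivial by the list above. So, after one of the isotopies just described, $A$ is contact isotopic to $V_a$. This is the argument of \cite[Lemma 4.2]{Gh}.

Now $h$ preserves $V_a$. Since $h$ is homotopic to the identity relative to the boundary, its restriction to $V_a$ is isotopic to the identity. By Waldhausen's theorem \cite{Wa}, the same holds on the cut manifold, after this correction along $V_a$. We may therefore repeat the argument for the other components of $a$.

The last assertion follows, because a diffeomorphism of a solid torus which fixes the boundary is isotopic to the identity.
\end{proof}

Whenever we apply this lemma, we perturb $K$ so that the points of $K\cap V_a$ have distinct projections.

\subsection*{Braids}

Let $Q=[0,1]^2$, with coordinates $(s,t)$. A \emph{braid} over $Q$ is a tangle which is smoothly isotopic to one whose strands run from $t=0$ to $t=1$ with $t$ increasing. By a \emph{graph} we mean an arc $s=f(t)$, $t\in[0,1]$. Every unknotted strand over a disc is a one-strand braid in suitable coordinates.

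\begin{prop}\label{braid}
Every strand of a Legendrian braid $B$ over $Q$ has $\tb\le0$. If every strand has $\tb=0$, then $B$ is Legendrian isotopic to a union of lifts of graphs.
\end{prop}

\begin{proof}
Let $A$ be the bottom annulus of $V_Q$. On the top and bottom annuli choose dividing sets which are transverse to the fibres, pass through the endpoints of $B$, and are horizontal there.

Legendrian arcs have standard neighbourhoods. So we can identify $V_Q$ with $A\times[0,1]$ in such a way that the strands are the segments over a finite set of marked points, and $\xi_n$ is invariant in the $[0,1]$-direction near the strands and near $\partial A\times[0,1]$. As in \cite[Section 3]{EV}, we apply (F2) in the complement of the strands. It divides $A\times[0,1]$ into layers, each given by one bypass whose attaching arc avoids the marked points. Let $\Gamma_0,\dots,\Gamma_r$ be the successive dividing sets. They pass through the marked points with the same germs, and Lemma~\ref{annuli} applies to each of them.

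For a marked point $x$, let $\vartheta_i(x)$ be the total rotation of the tangent line of $\Gamma_i$ from $\partial A$ to $x$. Thus $\vartheta_0(x)=0$. The tangent line at $x$ is transverse to $\xi_n$. It therefore gives the contact framing of the strand over $x$, and this framing is constant in the product.

The identification of $A\times[0,1]$ with $V_Q$ is isotopic, relative to the boundary, to a level preserving one. The latter is an isotopy of $A$ which straightens $\Gamma_r$. It takes the strand to an arc whose projection is a graph, and it rotates the tangent line at $x$ by $-\vartheta_r(x)$. Hence the strand has
\[
\tb=\varepsilon\,\frac{\vartheta_r(x)}{2\pi},
\]
where the sign $\varepsilon$ depends only on our orientation conventions.

The difference $\vartheta_{i+1}(x)-\vartheta_i(x)$ is a multiple of $\pi$. It does not change under deformations of the metric on $A$, so it can be computed after straightening $\Gamma_i$. By (a), (b) and (c), it equals $0$, $-\pi$ or $-2\pi$. So $\tb$ has the same weak sign on all strands of all braids. A stabilised lift of a graph has $\tb=-1$. Hence $\varepsilon=1$, and the first assertion follows.

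Now suppose that $\tb=0$ on every strand. Then no interval containing a marked point is ever turned. In cases (a) and (c), the turned interval and one half of $\delta$ therefore bound a half disc without marked points, so the bypass is trivial in the complement of the strands. The same holds in case (b) if one of the two intervals contains no marked point. These layers are invariant.

It remains to consider a layer of type (b) with $k\ge1$ and $l\ge1$ marked points in the two intervals. It is invariant outside a ball $\Delta\times[0,1]$, where $\Delta$ is a disc meeting the dividing set in one arc. Inside the ball it depends only on $k$ and $l$. We claim that it is the lift of $k$ parallel graphs crossing $l$ parallel graphs once, all on the same sheet.

For $k=l=1$, apply the preceding analysis, inside such a ball, to the lifts on one sheet of two graphs which cross once. Both strands have $\tb=0$, so all non-trivial layers are of type (b). Each of these contributes the same half twist to the braid, and the whole braid is a single half twist. So there is exactly one such layer, as claimed.

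For general $k$ and $l$, slide the marked points of each interval close together along the dividing arc. The strands then become parallel copies of the two previous ones, pushed off along the dividing set. This also describes the lifts of parallel graphs, and the claim follows.

Moving marked points along their dividing arcs is realised by lifts of graphs too. Stacking the layers, we obtain a contactomorphism of $V_Q$ which fixes the boundary and takes $B$ to a union of lifts of graphs. We conclude by (F3).
\end{proof}

\section{Simple tangles}

From now on a \emph{front} is a generic immersed curve or system of arcs, so it has no cusps. A front in a disc is \emph{simple} if its arcs are embedded and any two cross at most once.

\begin{dfn}
A tangle is \emph{simple} if it is smoothly isotopic to a tangle whose projection is a simple front.
\end{dfn}

The tangle with simple projection need not be Legendrian, and no condition is put on its crossings. We use the following facts about curves, in which isotopies of the surface are always allowed.

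\begin{itemize}
\item[(C1)] Given a simple front, the disc can be cut along disjoint proper arcs, each meeting every arc of the front at most once, into a chain of rectangles in each of which the front consists of graphs. If all arcs of the front run from one side of a rectangle to the opposite side, one rectangle suffices. This is the sweeping theorem of \cite{SH}.
\item[(C2)] A front of embedded arcs in a disc can be made simple by triple point moves and removals of empty bigons. If two arcs of a simple front cross and have adjacent endpoints, then after triple point moves they bound an empty triangle with the boundary segment between those endpoints. Both statements follow from Steinitz's method of emptying an innermost bigon; see \cite{HS1,dGS}.
\item[(C3)] A closed front in a surface can be changed into a front with the least number of double points in its homotopy class by triple point moves and removals of empty monogons and bigons \cite{HS1,dGS}. Two such minimal fronts in a primitive class are related by triple point moves \cite{HS2}. A generic small perturbation of a primitive geodesic is minimal.
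\end{itemize}

A triple point move always lifts to a Legendrian isotopy, since the three tangent lines are distinct. The removal of a bigon lifts to a Legendrian isotopy unless the two strands have the same value of $\theta$ at the moment of tangency. The next lemma excludes this.

Let $p$ and $q$ be lifted arcs, and choose continuous real-valued determinations $\theta_p$ and $\theta_q$ of $\theta$ along them. We call the pair \emph{safe} if the projections cross at most once, or if there is an integer $k\not\equiv0\pmod{2n}$ such that
\begin{equation}\label{window}
(k-1)\pi<\theta_p-\theta_q<(k+1)\pi\qquad\text{at every crossing.}
\end{equation}

During triple point moves and bigon removals, the value of $\theta_p-\theta_q$ at a surviving crossing stays between the same two consecutive multiples of $\pi$. Hence safe pairs remain safe. When a bigon of a safe pair is removed, the values at its two corners tend from opposite sides to a multiple of $\pi$. By \eqref{window} this multiple is $k\pi$, so the strands do not meet. Thus these moves lift to Legendrian isotopies as long as all pairs are safe.

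\begin{lemma}\label{safe}
Let $p$ and $q$ be lifts of embedded proper arcs in a disc $D$. Suppose that, for suitable orientations, the crossings occur in the same order along both arcs. If $p\cup q$ is a simple tangle, then the pair is safe.
\end{lemma}

\begin{proof}
Two consecutive crossings bound a bigon. Its interior misses both arcs, since their remaining parts reach $\partial D$ without meeting its sides. After an isotopy of $D$, the part of the two arcs between the first and the last crossing therefore consists of two graphs with small slopes. This gives \eqref{window} for some integer $k$.

If $k\equiv0\pmod{2n}$, change the determinations so that $k=0$, and consider the resulting arcs in $D\times\R$. At each crossing, the sign of $\theta_p-\theta_q$ is determined by which graph has the larger slope. So all crossings have the same sign in the sense of knot theory. The sum of these signs is invariant under isotopy, and its absolute value is at most one for a simple tangle. Hence there is at most one crossing.
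\end{proof}

\begin{prop}\label{simple}
A simple Legendrian tangle $T$ all of whose strands have $\tb=0$ is Legendrian isotopic to a lift of a simple front.
\end{prop}

\begin{proof}
Write $T=h(T_0)$, where $T_0$ has simple projection and $h$ is isotopic to the identity. Cut the disc into rectangles as in (C1), and apply Lemma~\ref{straighten} to the cutting arcs. The part of $T$ over each rectangle is then a braid.

Every strand of these braids has $\tb\le0$ by Proposition~\ref{braid}, and hence $\tb=0$ by additivity. By the same proposition, we may assume that $T$ is a lift of a front which consists of graphs in each rectangle.

The arcs of this front are embedded, and any two meet in the same order. All pairs are safe by Lemma~\ref{safe}. So the moves of (C2) lift to a Legendrian isotopy.
\end{proof}

The next lemma removes the unknown braids in Lemma~\ref{straighten}. Attaching an arbitrary braid to a simple tangle usually destroys simplicity. The point is that this does not happen when the inverse braid is part of a Legendrian tangle with $\tb=0$.

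\begin{lemma}\label{peel}
Let $D=D'\cup Q$, where $Q$ is a rectangle attached to the disc $D'$ along its bottom side. Let $T$ be a simple Legendrian tangle over $D$ all of whose strands have $\tb=0$. Suppose that the part of $T$ over $Q$ is a braid, and that no strand of $T$ has both ends over $Q$. Then $T'=T\cap V_{D'}$ is simple, and all its strands have $\tb=0$.
\end{lemma}

\begin{proof}
As a smooth tangle, $T'$ is obtained from $T$ by attaching the inverse of the braid over $Q$. In particular its strands are unknotted. By additivity and Proposition~\ref{braid}, all strands of $T'$ and of the braid have $\tb=0$. We may therefore assume that the braid consists of lifts of graphs.

Cutting $Q$ into horizontal strips and using induction, we reduce to the case where these graphs have a single crossing. Call this braid $X$. Let $p$ and $q$ be the two strands of $T$ which cross in $X$. They have adjacent endpoints on $\partial D$.

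By Proposition~\ref{simple}, $T$ is isotopic to a lift of a simple front $C$. Hence $T'$ is smoothly isotopic to this lift with $X^{-1}$ attached.

If $p$ and $q$ do not cross in $C$, then attaching $X^{-1}$ creates their only crossing. So $T'$ is simple.

If they cross in $C$, we may assume by (C2) that they bound an empty triangle with the boundary. Over a neighbourhood of this triangle, $p\cup q$ is the lift of two graphs with one crossing. Such a braid is determined, up to moving its inner endpoints within their sheets, by the sheets of its outer endpoints. These sheets are the same as for $X$. So the braid cancels with $X^{-1}$, and $T'$ is again simple.
\end{proof}

\section{Legendrian geodesics with $\tb=0$}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L=h(\Lambda_0)$ be Legendrian, with $h$ isotopic to the identity through compactly supported diffeomorphisms. Choose disjoint properly embedded complete geodesics which cut $\Sigma$ into a disc. Let $F$ be a compact core of $\Sigma$ meeting each of them in one arc, so large that $\Lambda_0$ and the support of the isotopy lie over its interior. These arcs form a system $a\subset F$ which cuts $F$ into a polygon.

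The universal cover $\widetilde F$ is tiled by copies of this polygon, arranged in a tree. By a \emph{side} we mean a component of the preimage of $a$, and by an \emph{axis} a component of the lifted curve $\gamma$. The axes have three properties:
\begin{enumerate}
\item an axis meets a side at most once;
\item two axes cross at most once;
\item two distinct axes pass through only finitely many common polygons.
\end{enumerate}
The third holds because distinct axes of a discrete group have no common ideal endpoint. We perturb $\gamma$ into general position, preserving these properties. This changes its lifts by a Legendrian isotopy.

By Lemma~\ref{straighten} we may assume that $h$ preserves $V_a$. Each axis then corresponds to a component of the preimage of $L$ in $V_{\widetilde F}$, which crosses the same vertical annuli in the same order.

\medskip\noindent
{\bf Step 1: the inequality.} The annuli cut $L$ into unknotted strands, by Lemma~\ref{straighten}. Each has $\tb\le0$ by Proposition~\ref{braid}. Additivity in the annular cover gives $\tb(L)\le0$. From now on we assume that $\tb(L)=0$, so that each of these strands has $\tb=0$.

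\medskip\noindent
{\bf Step 2: the tangle over a polygon is simple.} Fix a polygon $P\subset\widetilde F$, and consider the finitely many axes which meet it. By (3), there is a disc $D\supset P$, made of finitely many polygons, which these axes leave through pairwise distinct sides. Let $T$ be the tangle over $D$ formed by the corresponding components of the preimage of $L$. We ignore all other components.

By Lemma~\ref{straighten}, $T$ differs from the corresponding tangle for $\Lambda_0$ by braids along the sides in $\partial D$. Each of these braids has at most one strand. Together with (2), this shows that $T$ is simple. Its strands have $\tb=0$ by Step 1.

The closure of $D\setminus P$ is a union of discs, each attached to $P$ along a side. Regard such a disc as a rectangle $Q$ with that side at the bottom, and with all the points where the chosen axes leave $D$ at the top. By (1), these axes run from the bottom to the top of $Q$, and none of them meets $Q$ twice. By (C1) and Lemma~\ref{straighten}, the part of $T$ over $Q$ is a braid.

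We apply Lemma~\ref{peel} to these rectangles in turn. We find that $T\cap V_P$ is simple, and that its strands have $\tb=0$.

\medskip\noindent
{\bf Step 3: $L$ has a front without cusps.} The tangle $T\cap V_P$ is the whole of $L$, cut open along $V_a$. By Proposition~\ref{simple}, it is Legendrian isotopic to a lift of a simple front in $P$. This isotopy is fixed near $\partial V_P$, so it descends to $V$. We may therefore assume that $L$ is a lift of a closed front $C$.

The components of the preimage of $C$ in $\widetilde F$ pass through the same polygons as the axes. Each of them is embedded. Two of them cross at most once in each polygon, so they cross finitely many times and in the same order. Over a sufficiently large union of polygons their lifts form a simple tangle, by the argument of Step 2. So every pair is safe, by Lemma~\ref{safe}.

\medskip\noindent
{\bf Step 4: from $C$ to the geodesic.} Apply (C3) to $C$. The components of its preimage in the universal cover remain embedded during the moves. So no monogon occurs, and every bigon is formed by two distinct components, which are a safe pair. All the moves therefore lift to Legendrian isotopies. They take $C$ to a minimal front, and then to $\gamma$. Hence $L$ is Legendrian isotopic to some $\Lambda_j$.

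\medskip\noindent
{\bf Step 5: the lifts are distinct.} A Legendrian isotopy from $\Lambda_j$ to $\Lambda_k$ lifts to a compact subset of \eqref{model}. It thus gives a Legendrian isotopy in $(T^3,\xi_n)$ between the linear curves $\{y=0,\ \theta=j\pi\}$ and $\{y=0,\ \theta=k\pi\}$. By \cite[Proposition 5.1]{Gh}, these $2n$ curves are pairwise not Legendrian isotopic. So $j=k$ in $\Z/2n\Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{transverse}]
The knots $\Lambda_0+\varphi$ are embedded for all $\varphi$, and they are transverse when $\varphi\notin\pi\Z$. The positively transverse ones form $n$ intervals. The positive push-off of each $\Lambda_j$ lies in the interval adjacent to it. So Theorem~\ref{main} gives at most $n$ classes.

An isotopy between two of them gives, as in Step 5, a transverse isotopy in $(T^3,\xi_n)$. The corresponding linear Legendrian curves then become isotopic after sufficiently many negative stabilisations \cite{EH}. By \cite[Theorem 2.7]{Gh}, this happens only if they are adjacent to the same interval.

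The $n$ classes are permuted transitively by the contactomorphism $\theta\mapsto\theta+2\pi$, which is smoothly isotopic to the identity. So they have the same classical invariants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed}]
Let $(M,\xi)$ be the unit cotangent bundle of $S$, and write $M_Y$ for its part over $Y\subset S$. Let $L=h(\Lambda_0)$ be Legendrian, with $h$ isotopic to the identity, and put $\zeta=h^*\xi$. Choose an essential pair of pants $Y$ disjoint from $\gamma$. We first find a $\zeta$-Legendrian fibre with twisting $-1$ in $M_Y$.

Let $-m$ be the largest twisting of a $\zeta$-Legendrian knot which is isotopic to a fibre inside $M_Y$. By (F1), $m\ge1$. After an isotopy of $h$ supported in $M_Y$, such a knot is the fibre over a point $x$, and $\zeta$ is tangent to the nearby fibres.

Take a spine of $Y$ consisting of two loops at $x$, and make the vertical annuli over its edges convex. By maximality they have no boundary parallel dividing arcs. As in \cite{Gi2}, after a further isotopy supported in $M_Y$, the structure $\zeta$ is tangent to the fibres over a neighbourhood $Y'$ of the spine. There it is pulled back from the unit cotangent bundle of $Y'$ by a fibrewise covering of degree $m$.

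The dividing curves on $\partial M_{Y'}$ are parallel to the lifts of $\partial Y'$. So in any trivialisation their three slopes add up to $\pm\chi(Y')/m$. For $\xi$ the sum is $\pm\chi(Y')$, with the same sign. On the other hand, all convex tori in $(M,\xi)$ which are isotopic to a given essential vertical torus have the same slope. This follows from \cite[Lemma 4.3]{Gh}, by passing to an annular cover and embedding in $T^3$. Hence $m=1$.

Now repeat the argument with a spine of $S$ based at $x$. This time we use isotopies which fix the fibre over $x$ but may move $\Lambda_0$. We make $\zeta$ tangent to the fibres outside a disc, where it is the pull-back of $\xi$ by a bundle automorphism $u$ covering the identity. This automorphism extends over the disc. The solid torus over the disc has two longitudinal dividing curves, so it has a unique tight structure \cite{Ho1}. We obtain a diffeomorphism $f$, isotopic to the identity relative to the fibre over $x$, such that $f^*\zeta=u^*\xi$.

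Thus $g=uf^{-1}h^{-1}$ is a coorientation preserving contactomorphism of $(M,\xi)$, and it induces the identity on $\pi_1(S)$ up to conjugation. By Giroux and Massot \cite{GM}, every coorientation preserving contactomorphism of $M$ is contact isotopic to the lift of a diffeomorphism of $S$. So $g$ is contact isotopic to the identity. It follows that $u$ is isotopic to the identity, and hence is so through bundle automorphisms covering the identity.

Therefore $L$ is Legendrian isotopic to $g(L)=uf^{-1}(\Lambda_0)$. This knot is smoothly isotopic to $\Lambda_0$ in the unit cotangent bundle of $S\setminus\{x\}$, and its Thurston--Bennequin invariant there equals $\tb(L)$. A generic perturbation of $\gamma$ is minimal in $S\setminus\{x\}$. By (C3), its lifts are Legendrian isotopic to the lifts of the corresponding geodesic for a complete hyperbolic metric on $S\setminus\{x\}$.

Theorem~\ref{main} now gives $\tb(L)\le0$, and shows that $L$ is Legendrian isotopic to $\Lambda_0$ or $\Lambda_1$ if $\tb(L)=0$. These two knots are distinct by the argument of Step 5.
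\end{proof}

\begin{thebibliography}{99}

\bibitem{DP} I.~Dynnikov and M.~Prasolov, \emph{An algorithm for comparing Legendrian knots}, arXiv:2309.05087.

\bibitem{EH} J.~Etnyre and K.~Honda, \emph{Knots and contact geometry I: torus knots and the figure eight knot}, J. Symplectic Geom. \textbf{1} (2001).

\bibitem{ENV} J.~Etnyre, L.~Ng and V.~V\'ertesi, \emph{Legendrian and transverse twist knots}, J. Eur. Math. Soc. \textbf{15} (2013).

\bibitem{EV} J.~Etnyre and V.~V\'ertesi, \emph{Legendrian satellites}, Int. Math. Res. Not. (2018).

\bibitem{FV} V.~F\"oldv\'ari and V.~V\'ertesi, \emph{Bounds on Legendrian double twist knots}, arXiv:2610.10747.

\bibitem{FH} P.~Foulon and B.~Hasselblatt, \emph{Contact Anosov flows on hyperbolic 3-manifolds}, Geom. Topol. \textbf{17} (2013).

\bibitem{Gh} P.~Ghiggini, \emph{Linear Legendrian curves in $T^3$}, arXiv:math/0402005.

\bibitem{Gi1} E.~Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. \textbf{66} (1991).

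\bibitem{Gi2} E.~Giroux, \emph{Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. \textbf{76} (2001).

\bibitem{GM} E.~Giroux and P.~Massot, \emph{On the contact mapping class group of Legendrian circle bundles}, Compos. Math. \textbf{153} (2017).

\bibitem{dGS} M.~de Graaf and A.~Schrijver, \emph{Making curves minimally crossing by Reidemeister moves}, J. Combin. Theory Ser. B \textbf{70} (1997).

\bibitem{HS1} J.~Hass and P.~Scott, \emph{Shortening curves on surfaces}, Topology \textbf{33} (1994).

\bibitem{HS2} J.~Hass and P.~Scott, \emph{Configurations of curves and geodesics on surfaces}, Geom. Topol. Monogr. \textbf{2} (1999).

\bibitem{Ho1} K.~Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. \textbf{4} (2000).

\bibitem{Ho2} K.~Honda, \emph{Gluing tight contact structures}, Duke Math. J. \textbf{115} (2002).

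\bibitem{Ka} Y.~Kanda, \emph{The classification of tight contact structures on the 3-torus}, Comm. Anal. Geom. \textbf{5} (1997).

\bibitem{RM} J.~A.~Rodr\'iguez-Migueles, \emph{A lower bound for the volumes of complements of periodic geodesics}, J. London Math. Soc. \textbf{102} (2020).

\bibitem{SH} J.~Snoeyink and J.~Hershberger, \emph{Sweeping arrangements of curves}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. \textbf{6} (1991).

\bibitem{Vo} T.~Vogel, \emph{Non-loose unknots, overtwisted discs, and the contact mapping class group of $S^3$}, Geom. Funct. Anal. \textbf{28} (2018).

\bibitem{Wa} F.~Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968).

\end{thebibliography}

\end{document}
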